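\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bdy}{\partial}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\fact}[1]{Theorem~\ref{Thm:Laminations}(\ref{Itm:#1})}

\title[Convergence actions by counting cusps]{From veering circles to convergence actions by counting cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manning, Schleimer, and Segerman proved that a finite veering triangulation gives a geometrically finite convergence action of the fundamental group on the veering two-sphere.
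We give a short proof of their theorem which takes place entirely on the veering circle.
It rests on counting the cusps that lie between two points of the circle.
Link spaces, the veering disc, and the astroid lemma are not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

\subsection{Motivation}

The sphere-filling curves of Cannon and Thurston~\cite{CT07} present the sphere at infinity of a fibred hyperbolic three-manifold as the quotient of a circle by two laminations.
Fenley~\cite{Fenley12} reverses the order of the construction.
Starting with a pseudo-Anosov flow without perfect fits on a closed manifold, he forms the quotient first and then identifies it by proving that the group acts on it as a uniform convergence group.
When the closed manifold is known to be hyperbolic, Calegari and Loukidou~\cite{CL26} give another route to the resulting curve.
Groups preserving abstract pairs of laminations are studied by Alonso, Baik, and Samperton~\cite{ABS19}, who obtain convergence actions in the purely hyperbolic case, and by Baik, Jung, and Kim~\cite{BJK22}.

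For cusped manifolds, a veering triangulation $\calV$~\cite{Agol11, HRST11} takes the place of the flow.
Frankel, Schleimer, and Segerman~\cite{FSS22} associate to $\calV$ a circle with two invariant laminations.
Manning, Schleimer, and Segerman~\cite{MSS26} collapse these to form the \emph{veering two-sphere} $S^2(\calV)$ and prove the following result.

\begin{mainthm}
Suppose that the three-manifold $M$ carries a finite locally veering triangulation $\calV$.
Then $\pi_1(M)$ acts on $S^2(\calV)$ as a geometrically finite convergence group.
A point of $S^2(\calV)$ is parabolic if and only if it is the image of a cusp.
\end{mainthm}

Their proof, the only earlier one that we know of, works in a bifoliated plane called the link space.
They compactify this plane to a disc and use the astroid lemma of~\cite{SS24} to classify limits of leaves and of rectangles there.
The convergence property then comes from a case analysis of the set where a sequence of group elements fails to collapse.
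Conical limit points require two further arguments, one for leaves and one for singletons.

\subsection{Our results}

We prove Theorem~\ref{Thm:Main} without leaving the circle.
Each cusp has two \emph{crowns}, one in each lamination.
We say that a cusp is \emph{between} two points of the circle if both of its crowns meet both of the arcs joining the points.
The heart of the paper is Proposition~\ref{Prop:Between}, which counts such cusps.
\begin{itemize}
\item
There is at least one between any two points with distinct images in $S^2(\calV)$.
\item
There are only finitely many between two cusps.
\item
There are infinitely many between a cusp and a point whose image is not that of a cusp.
\end{itemize}
The first two statements force a sequence of group elements to carry all cusps towards a single point of $S^2(\calV)$.
Comparing the sequence with its inverse, on two small arcs, then gives the convergence property in one paragraph.
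The third statement produces conical limit points, for leaves and singletons at once.

The proof quotes the basic properties of the laminations and of the cusp stabilisers from~\cite{FSS22}; these are also the starting point of~\cite{MSS26}.
It also quotes Tukia's theorem that conical limit points are never parabolic.
It uses no result proved in~\cite{MSS26}.

Several ideas are nonetheless borrowed.
The division into convergence, parabolic points, and conical points follows~\cite{MSS26}, as does the plan of finding the attractor as the common limit of the cusps.
Our Lemma~\ref{Lem:Limits} adapts an argument from Section~3 of that paper.
Our betweenness is a version, on the circle, of the notions in~\cite[Section~6]{SS24} and~\cite[Section~11]{MSS26}, and Lemma~\ref{Lem:Step} has a relative in~\cite[Section~6]{MSS26}.
Lemma~\ref{Lem:Centre} is the familiar fact that three points of a tree have a centre.
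Finally, deducing the convergence property from the shrinking of pairs of points is in the spirit of work of Karlsson~\cite{Karlsson03} and Gerasimov~\cite{Gerasimov12}.

\subsection{Outline}

Section~\ref{Sec:Circle} states what we need from~\cite{FSS22}.
Section~\ref{Sec:Sphere} defines $S^2(\calV)$ and shows that it is a compactum.
Section~\ref{Sec:Between} counts cusps.
Sections~\ref{Sec:Convergence}, \ref{Sec:Parabolic}, and~\ref{Sec:Conical} treat the convergence property, the parabolic points, and the conical points.
Section~\ref{Sec:Proof} concludes the proof and deduces the identification of $S^2(\calV)$ with $\bdy_\infty \HH^3$.

\section{The veering circle}
\label{Sec:Circle}

\subsection{Triangulations}

An ideal triangulation is \emph{taut} if each tetrahedron has angle $\pi$ at one pair of opposite edges and angle zero at the others, with total angle $2\pi$ about every edge.
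It is \emph{transverse} if the two-skeleton, smoothed according to these angles, is cooriented.
A transverse taut triangulation of an oriented manifold is \emph{transverse veering} if its edges are coloured so that, as seen from each vertex of each tetrahedron, the edge with angle $\pi$ is followed anticlockwise by a blue edge and then by a red one.
A taut triangulation is \emph{locally veering} if it has a transverse veering finite cover.

Throughout, $\calV$ is a locally veering triangulation of $M$ with finitely many tetrahedra, and $G = \pi_1(M)$.
The ideal vertices of the lift of $\calV$ to the universal cover are called \emph{cusps}.
They fall into finitely many $G$--orbits.

\subsection{Laminations}

Two pairs of points in a circle \emph{link} if each component of the complement of one pair contains a point of the other.
A \emph{lamination} is a closed subset of the space of unordered pairs of distinct points, no two of whose members link.
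Its members are called \emph{leaves}.

The \emph{veering circle} $S = S^1(\calV)$ contains the cusps and carries an \emph{upper} and a \emph{lower} lamination~\cite[Theorems~7.1 and~8.1]{FSS22}.
These have the following properties; see~\cite[Theorem~7.1 and Lemmas~7.15, 8.17, 8.19, 9.2, and~9.9]{FSS22}.

\begin{theorem}[Frankel--Schleimer--Segerman]
\label{Thm:Laminations}
\leavevmode
\begin{enumerate}
\item
\label{Itm:Cusps}
The cusps are dense in $S$, and none is an endpoint of a leaf.
\item
\label{Itm:Thorns}
Each cusp $c$ has a sequence $(t_k)_{k \in \ZZ}$ of \emph{thorns}, which is strictly monotone in the line $S - \{c\}$ and tends to $c$ as $k \to \pm\infty$.
The pair $\{t_k, t_{k+2}\}$ is an upper leaf for even $k$ and a lower leaf for odd $k$.
These pairs are the \emph{boundary leaves} of $c$.
A leaf that is not a boundary leaf of any cusp is called \emph{interior}.
\item
\label{Itm:Ends}
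An upper leaf and a lower leaf never have a common endpoint.
Distinct cusps have no common boundary leaf.
Distinct leaves have a common endpoint only if they are boundary leaves $\{t_{k-2}, t_k\}$ and $\{t_k, t_{k+2}\}$ of a single cusp.
\item
\label{Itm:Approach}
An interior leaf is a limit, from each of its sides, of other leaves of its lamination.
A boundary leaf is such a limit from the side not containing its cusp.
\end{enumerate}
\end{theorem}

The group $G$ acts on $S$ by homeomorphisms.
When $\calV$ is transverse veering, the action preserves the orientation of $S$, each lamination, and the assignment of boundary leaves to cusps.
The construction takes place in the universal cover, so it applies equally when $\calV$ is only locally veering.
In that case elements of $G$ may reverse the orientation or exchange the laminations; this will cause no difficulty.

\begin{definition}
Suppose that $c$ is a cusp.
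Its \emph{upper crown} $C^+(c)$ consists of $c$ and the thorns of even index.
Its \emph{lower crown} $C^-(c)$ consists of $c$ and the thorns of odd index.
We set $[c] = C^+(c) \cup C^-(c)$.
The components of $S - C^+(c)$ and of $S - C^-(c)$ are the \emph{upper} and \emph{lower gaps} of $c$, respectively.
\end{definition}

So crowns are closed countable sets.
The gaps are the intervals $(t_k, t_{k+2})$, where intervals between thorns of $c$ are always taken in $S - \{c\}$.

\begin{lemma}
\label{Lem:Gaps}
Suppose that $a$ is a cusp.
Every upper leaf, other than the boundary leaves of $a$, lies in an upper gap of $a$.
So does the upper crown of every cusp $b \neq a$.
The same holds with ``lower'' in place of ``upper''.
\end{lemma}

\begin{proof}
Such a leaf misses $C^+(a)$, by parts (\ref{Itm:Cusps}) and (\ref{Itm:Ends}) of Theorem~\ref{Thm:Laminations}.
It links no upper boundary leaf of $a$, so it lies in a single gap.
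The upper boundary leaves of $b$ form a chain, so they all lie in the same gap.
The cusp $b$ is in the closure of this gap and is not one of its endpoints.
\end{proof}

\subsection{Cusp stabilisers}

Our other input is~\cite[Section~7.13, Lemma~7.15, and Lemma~A.8]{FSS22}.

\begin{theorem}[Frankel--Schleimer--Segerman]
\label{Thm:Stabiliser}
Suppose that $\calV$ is finite and transverse veering, and that $c$ is a cusp.
Then $\Stab(c) \cong \ZZ^2$ contains a primitive element $\beta$ whose set of fixed points in $S$ is $[c]$.
If $\gamma \in \Stab(c)$ is not a power of $\beta$, then $\gamma^n x \to c$ for every $x \in S$.
\end{theorem}

We use this only through the next statement, which holds in the locally veering case as well.

\begin{corollary}
\label{Cor:Proper}
For every cusp $c$, the group $\Stab(c)$ acts properly and cocompactly on $S - [c]$.
\end{corollary}

\begin{proof}
It is enough to check this for a subgroup of finite index, so we may assume that $\calV$ is transverse veering.
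Extend $\beta$ to a basis $\{\beta, \gamma\}$ of $\Stab(c)$.
Then $\beta$ fixes the thorns, while $\gamma$ shifts their indices by a non-zero amount.
Thus the components $(t_k, t_{k+1})$ of $S - [c]$ fall into finitely many orbits, and each has stabiliser $\langle \beta \rangle$.
Having no fixed point in a component, $\beta$ is conjugate there to a translation.
\end{proof}

\begin{remark}
\label{Rem:Proper}
Suppose that $(h_n)$ is a sequence of distinct elements of $\Stab(c)$.
Properness says that, for compact $K \subset S - [c]$, the sets $h_n K$ eventually lie in any given neighbourhood of $[c]$.
Hence, for every $w \in S$, the sequence $(h_n w)$ accumulates only on $[c]$.
Also, if $K$ is an arc then the diameter of $h_n K$ tends to zero, since $[c]$ has neighbourhoods with arbitrarily short components.
\end{remark}

\section{The quotient}
\label{Sec:Sphere}

By Theorem~\ref{Thm:Laminations}, the sets $[c]$ and the interior leaves are pairwise disjoint.

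\begin{definition}
A \emph{class} is a set $[c]$ for a cusp $c$, an interior leaf, or a single point lying in none of these.
We write $[x]$ for the class of $x \in S$, and $x \sim y$ when $[x] = [y]$.
The \emph{veering two-sphere} is the quotient $Z = S^2(\calV) = S/{\sim}$.
The quotient map is $\Psi \colon S \to Z$.
\end{definition}

This is the space defined in~\cite[Section~3]{MSS26}.
The action of $G$ permutes the classes and so descends to $Z$.
We will not need to know in advance that $Z$ is a sphere.
From now on we identify $S$ with the unit circle in the plane.

\begin{lemma}
\label{Lem:Limits}
\leavevmode
\begin{enumerate}
\item
\label{Itm:Shrink}
Any sequence of distinct cusps has a subsequence along which the upper crowns, or the lower crowns, shrink to a point.
\item
\label{Itm:Leaf}
Suppose that $x_n \sim y_n$ and that the classes $[x_n]$ are distinct.
If $x_n \to x$ and $y_n \to y$, then either $x = y$ or $\{x, y\}$ is a leaf.
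\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(a_n)$ is a sequence of distinct cusps.
Pass to a subsequence so that $(a_n)$ converges and the crowns $C^\pm(a_n)$ have Hausdorff limits $L^\pm$.
By Lemma~\ref{Lem:Gaps}, the convex hulls of the crowns $C^+(a_n)$ are pairwise disjoint subsets of the unit disc.
So their areas tend to zero, and $L^+$ has at most two points.
If it has two, fix $w \in S - L^+$.
The endpoints of the upper gap of $a_n$ containing $w$ converge to $L^+$, which is therefore an upper leaf.
Likewise $L^-$ is a point or a lower leaf.

Both limits contain $\lim a_n$, so by \fact{Ends} they are not both leaves.
Thus one of them is a point, and $L^+ \cup L^-$ is a point or a leaf.
This proves (\ref{Itm:Shrink}).
It also proves (\ref{Itm:Leaf}) when infinitely many of the $[x_n]$ contain cusps.
Otherwise (\ref{Itm:Leaf}) holds because the laminations are closed.
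\end{proof}

\begin{corollary}
\label{Cor:Compactum}
The space $Z$ is compact, metrisable, and perfect.
\end{corollary}

\begin{proof}
Each class is closed, and each leaf lies in a class.
So Lemma~\ref{Lem:Limits}(\ref{Itm:Leaf}) shows that $\sim$ is a closed subset of $S \times S$.
Hence $Z$ is compact and metrisable.
It is connected, and it is infinite because distinct cusps are inequivalent.
So it is perfect.
\end{proof}

\section{Cusps between points}
\label{Sec:Between}

\begin{definition}
Suppose that $x$ and $y$ are distinct points of $S$.
A cusp $a$ is \emph{between} $x$ and $y$ if each component of $S - \{x, y\}$ meets both crowns of $a$.
We allow $a$ to equal $x$ or $y$.
\end{definition}

This relation is $G$--invariant.
For fixed $a$ it is an open condition on the pair $(x, y)$, and it fails whenever $x$ and $y$ lie in a common gap of $a$.
This section establishes the following count.

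\begin{proposition}
\label{Prop:Between}
Suppose that $x$ and $y$ are distinct points of $S$.
\begin{enumerate}
\item
\label{Itm:One}
If $x \not\sim y$, then some cusp is between $x$ and $y$.
\item
\label{Itm:Many}
If $x \not\sim y$ and $[x]$ contains no cusp, then infinitely many cusps are between $x$ and $y$.
\item
\label{Itm:Tend}
If $y$ is a cusp, then every sequence of distinct cusps between $x$ and $y$ converges to $x$.
\item
\label{Itm:Finite}
If $x$ and $y$ are cusps, then only finitely many cusps are between them.
\end{enumerate}
\end{proposition}

When $J \subset S$ is an open arc with distinct endpoints, $J^*$ denotes the other component of $S - \bdy J$.

\begin{lemma}
\label{Lem:Centre}
Suppose that $T \subset S$ consists of three points.
Then there is a set $C$, either an upper crown or an interior upper leaf, so that no component of $S - C$ contains two points of $T$.
The same holds with ``lower'' in place of ``upper''.
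\end{lemma}

\begin{proof}
Call an open arc \emph{light} if its endpoints form an upper leaf and it contains at most one point of $T$.
Every upper leaf bounds a light arc.
Take light arcs whose lengths tend to the supremum and whose endpoints converge.
The limiting open arc $J$ omits two points of $T$, so its endpoints are distinct and form an upper leaf.
Thus $J$ is a longest light arc.

If $J^*$ is also light, let $C$ be the leaf $\bdy J$ if this is interior, and the crown containing it otherwise.

Suppose instead that $J^*$ contains two points of $T$.
Any other upper leaf close to $\bdy J$, on the side of $J^*$, would bound a light arc longer than $J$.
So, by \fact{Approach}, the leaf $\bdy J$ is a boundary leaf of a cusp $a \in J^*$.
That is, $J$ is an upper gap of $a$.
If $I$ is any other upper gap of $a$, then $I^*$ properly contains $J$ and so is not light.
Thus $I$ contains at most one point of $T$.
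We take $C = C^+(a)$.
\end{proof}

\begin{lemma}
\label{Lem:Step}
Suppose that $x$ is not an endpoint of a lower leaf.
Suppose that $I$ is an open arc, bounded by an upper leaf, with $x \in I$ and $y \in I^*$.
Then there is a cusp $a \in I$ between $x$ and $y$.
Moreover, if $x \not\sim a$, then the upper gap of $a$ containing $x$ lies in $I$.
\end{lemma}

\begin{proof}
Write $\bdy I = \{p, q\}$.
By \fact{Ends}, none of $p$, $q$, and $x$ is an endpoint of a lower leaf.
Apply the lower version of Lemma~\ref{Lem:Centre} to these three points.
The resulting set is not a leaf, since then two of the three would lie on the same side of it.
So it is the lower crown of a cusp $a$.
Let $(t_k)$ be the thorns of $a$.

By Lemma~\ref{Lem:Gaps}, the leaf $\{p, q\}$ lies in the closure of an upper gap of $a$.
After shifting indices we may take this to be $[t_0, t_2]$; see Figure~\ref{Fig:Step}.
The points $p$ and $q$ differ from $t_1$ and are not in the same lower gap.
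So one lies in $(t_{-1}, t_1)$ and the other in $(t_1, t_3)$.
Therefore $x$ lies in neither of these gaps.
As $x$ is not an endpoint of a lower leaf, we find that $x \notin [t_{-1}, t_3]$.

It follows that the component of $S - \{p, q\}$ inside $[t_0, t_2]$ is $I^*$.
Thus $y \in (t_0, t_2)$, and $\{x, y\}$ separates $\{t_{-1}, t_0\}$ from $\{t_2, t_3\}$.
So $a$ is between $x$ and $y$.
Finally, $I$ contains $S - [t_0, t_2]$.
Hence it contains $a$ and every upper gap of $a$ other than $(t_0, t_2)$.
\end{proof}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\draw (-5,0) -- (6.5,0);
\draw[thick] (2,0) arc (0:180:2 and 1.4);
\draw[thick, dashed] (1.3,0) arc (0:180:1.3 and 0.9);
\draw[thick] (-4,0) arc (180:360:2 and 1.3);
\draw[thick] (0,0) arc (180:360:2 and 1.3);
\foreach \s in {-4,-2,-1.3,0,0.7,1.3,2,4,5.5} \fill (\s,0) circle (1.6pt);
\node[above] at (-4,0) {$t_{-1}$};
\node[below] at (-2,0) {$t_0$};
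\node[above] at (0,0) {$t_1$};
\node[below] at (2,0) {$t_2$};
\node[above] at (4,0) {$t_3$};
\node[below] at (-1.3,0) {$p$};
\node[below] at (1.3,0) {$q$};
\node[below] at (0.7,0) {$y$};
\node[below] at (5.5,0) {$x$};
\end{tikzpicture}
\caption{The line $S - \{a\}$ in Lemma~\ref{Lem:Step}, with upper leaves drawn above it and lower leaves below.}
\label{Fig:Step}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{Prop:Between}]
Suppose that $x \not\sim y$.
By \fact{Ends}, and exchanging the roles of the laminations if needed, we may assume that $x$ is not an endpoint of a lower leaf.

We first find an upper leaf linking $\{x, y\}$.
Apply Lemma~\ref{Lem:Centre} to $x$, $y$, and any third point.
The resulting set $C$ lies in a single class, so it misses at least one of $x$ and $y$.
Thus some component $J$ of $S - C$ contains exactly one of them.
By \fact{Approach}, the leaf $\bdy J$ is a limit of upper leaves from the side of $J$.
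By \fact{Ends}, all but at most two of these lie in the open arc $J$.
Any of those which is close enough to $\bdy J$ links $\{x, y\}$.

Let $I_0$ be the open arc bounded by this leaf and containing $x$.
Lemma~\ref{Lem:Step} gives a cusp $a_0 \in I_0$ between $x$ and $y$, proving (\ref{Itm:One}).
If $[x]$ contains no cusp, then we can repeat the step indefinitely.
Given $a_n \in I_n$, let $I_{n+1}$ be the upper gap of $a_n$ containing $x$, and apply Lemma~\ref{Lem:Step} to it to obtain $a_{n+1}$.
Since $I_{n+1} \subset I_n - \{a_n\}$, the cusps $a_n$ are distinct.
This proves (\ref{Itm:Many}).

Now suppose that $y$ is a cusp and that $(a_n)$ is a sequence of distinct cusps between $x$ and $y$.
We may assume that $a_n \neq y$.
By Lemma~\ref{Lem:Gaps}, each crown of $a_n$ lies in a gap of $y$.
This gap is connected, misses $y$, and meets both components of $S - \{x, y\}$; so it contains $x$.
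At most two gaps of $y$ contain $x$.
Thus the crowns of the $a_n$ all avoid a fixed neighbourhood of $y$.

By Lemma~\ref{Lem:Limits}(\ref{Itm:Shrink}), any subsequence has a further subsequence along which one of the crowns shrinks to a point.
This point is in the closure of both components of $S - \{x, y\}$ and is not $y$, so it is $x$.
Both crowns of $a_n$ contain $a_n$, so $a_n \to x$.
This proves (\ref{Itm:Tend}).

If $x$ is also a cusp, then by symmetry $a_n \to y$.
So no such sequence exists, which proves (\ref{Itm:Finite}).
\end{proof}

\section{The convergence property}
\label{Sec:Convergence}

\subsection{Definitions}

We use the same notions as~\cite[Section~7]{MSS26}; for background see~\cite{Bowditch99}.
Suppose that $G$ acts on a compact Hausdorff space $X$ with at least three points.

A sequence $(g_n)$ in $G$ is \emph{collapsing}, with \emph{attractor} $u$ and \emph{repeller} $v$, if $g_n \to u$ uniformly on compact subsets of $X - \{v\}$.
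The action is a \emph{convergence action} if each sequence of distinct elements has a collapsing subsequence.

For such an action, $v \in X$ is a \emph{conical limit point} if it is the repeller of a collapsing sequence $(g_n)$ for which $g_n v$ converges to a point other than the attractor.
An element of infinite order with exactly two fixed points is \emph{loxodromic}.
A point $v$ is \emph{parabolic} if its stabiliser is infinite and contains no loxodromic.
It is \emph{bounded parabolic} if, in addition, its stabiliser is cocompact on $X - \{v\}$.
The action is \emph{geometrically finite} if each point is conical or bounded parabolic.

\subsection{Collapsing sequences}

Since $S$ is compact, the next result shows that the action of $G$ on $Z$ is a convergence action.

\begin{proposition}
\label{Prop:Convergence}
Suppose that $c$ is a cusp and that $(g_n)$ is a sequence of distinct elements of $G$.
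Suppose that $g_n c \to p$ and $g_n^{-1} c \to q$ in $S$.
Then $(g_n)$ is collapsing on $Z$, with attractor $\Psi(p)$ and repeller $\Psi(q)$.
\end{proposition}

We begin with the behaviour of the cusps.

\begin{lemma}
\label{Lem:Together}
Suppose that $c$ and $d$ are cusps and that $(g_n)$ is a sequence of distinct elements of $G$.
If $g_n c \to x$ and $g_n d \to y$, then $x \sim y$.
\end{lemma}

\begin{proof}
Suppose that $x \not\sim y$; in particular $c \neq d$.
Proposition~\ref{Prop:Between}(\ref{Itm:One}) gives a cusp $a$ between $x$ and $y$.
For large $n$, the cusp $a$ is between $g_n c$ and $g_n d$, and so $g_n^{-1} a$ is between $c$ and $d$.
By Proposition~\ref{Prop:Between}(\ref{Itm:Finite}), we may pass to a subsequence and reindex so that $g_n^{-1} a$ is constant.
Then the elements $h_n = g_n g_1^{-1}$ are distinct and fix $a$.
By Remark~\ref{Rem:Proper}, the sequences $g_n c = h_n(g_1 c)$ and $g_n d = h_n(g_1 d)$ accumulate only on $[a]$.
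So $x \sim a \sim y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Convergence}]
By Lemma~\ref{Lem:Together}, for every cusp $d$ the sequence $(g_n d)$ accumulates only on $[p]$, and the sequence $(g_n^{-1} d)$ accumulates only on $[q]$.

Suppose that the conclusion fails.
Lifting to $S$ and passing to a subsequence, we find points $x_n \to x \notin [q]$ with $g_n x_n \to y \notin [p]$.
Choose closed arcs $I$ and $J$, with endpoints at cusps, so that $I$ is a neighbourhood of $x$ missing $[q]$ and $J$ is a neighbourhood of $y$ missing $[p]$.
For large $n$, the arc $J$ contains the point $g_n x_n$ of $g_n I$, but contains neither endpoint of $g_n I$.
Since $J$ is connected, we have $J \subset g_n I$.
So, if $d$ is an endpoint of $J$, then $g_n^{-1} d \in I$ for all large $n$.
This is impossible, because $I$ is closed and misses $[q]$.
\end{proof}

\section{Cusps give bounded parabolic points}
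\label{Sec:Parabolic}

\begin{proposition}
\label{Prop:Parabolic}
If $c$ is a cusp, then $\Psi(c)$ is a bounded parabolic point.
\end{proposition}

\begin{proof}
The only cusp in $[c]$ is $c$, so the stabiliser of $\Psi(c)$ is $\Stab(c)$.
By Corollary~\ref{Cor:Proper}, this group acts cocompactly on the non-compact space $S - [c]$.
So it is infinite, and it acts cocompactly on the image $Z - \{\Psi(c)\}$.
Every other class is a compact subset of $S - [c]$ and so, by properness, has finite stabiliser in $\Stab(c)$.
Thus an element of $\Stab(c)$ of infinite order fixes just one point of $Z$ and is not loxodromic.
\end{proof}

\section{The remaining points are conical}
\label{Sec:Conical}

\begin{proposition}
\label{Prop:Conical}
Suppose that $x \in S$ and that $[x]$ contains no cusp.
Then $\Psi(x)$ is a conical limit point.
\end{proposition}

Fix a cusp $c$.
It will suffice to keep $x$ and $c$ apart.

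\begin{lemma}
\label{Lem:Criterion}
Suppose that $(g_n)$ is a sequence of distinct elements of $G$ with $g_n x \to x'$ and $g_n c \to y'$.
If $x' \not\sim y'$, then $\Psi(x)$ is a conical limit point.
\end{lemma}

\begin{proof}
By Proposition~\ref{Prop:Convergence}, a subsequence is collapsing with attractor $\Psi(y')$.
The points $g_n \Psi(x)$ converge to $\Psi(x') \neq \Psi(y')$.
So $\Psi(x)$ is the repeller, and it is conical.
\end{proof}

Our first attempt at such a sequence moves the cusps between $x$ and $c$ to a fixed cusp $a$.
If this fails, the failure singles out a second cusp $b$, and a correction by elements of $\Stab(b)$ succeeds.

\begin{proof}[Proof of Proposition~\ref{Prop:Conical}]
We pass to subsequences freely.
By parts (\ref{Itm:Many}) and (\ref{Itm:Tend}) of Proposition~\ref{Prop:Between}, there are distinct cusps $a_n$ between $x$ and $c$, and $a_n \to x$.
There are finitely many orbits of cusps, so we may choose $g_n \in G$ with $g_n a_n = a$, a fixed cusp.
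The $g_n$ are distinct because the $a_n$ are.
No translate of $x$ lies in $[a]$.
So, by Corollary~\ref{Cor:Proper}, after multiplying the $g_n$ on the left by elements of $\Stab(a)$ we may assume that
\[
g_n x \to x' \notin [a] \qquad \text{and} \qquad g_n c \to y'.
\]
We claim that
\begin{equation}
\label{Eqn:NotLeaf}
x' \neq y' \text{ and } \{x', y'\} \text{ is not a leaf.} \tag{$*$}
\end{equation}
If not, then since $x' \notin [a]$, Lemma~\ref{Lem:Gaps} places $x'$ and $y'$ in a common gap of $a$.
For large $n$ this gap contains $g_n x$ and $g_n c$.
But $a$ is between these two points, a contradiction.

If $x' \not\sim y'$, then Lemma~\ref{Lem:Criterion} finishes the proof.
So suppose that $x' \sim y'$.
By \eqref{Eqn:NotLeaf}, their common class is $[b]$ for some cusp $b$.
Using Corollary~\ref{Cor:Proper} again, choose $h_n \in \Stab(b)$ so that
\[
h_n g_n x \to x'' \notin [b] \qquad \text{and} \qquad h_n g_n c \to y''.
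\]
Since $g_n x \to x' \in [b]$, no element occurs infinitely often among the $h_n$.
So we may assume that they are distinct.
We check that $(h_n g_n)$ satisfies the two hypotheses of Lemma~\ref{Lem:Criterion}.

First, suppose that $h_n g_n$ equals a fixed element $k$ for infinitely many $n$.
For these $n$ we have $a_n = g_n^{-1} a = k^{-1} h_n a$.
By Remark~\ref{Rem:Proper}, these points accumulate only on $k^{-1}[b]$.
Since $a_n \to x$, the class $[x]$ contains the cusp $k^{-1} b$, contrary to hypothesis.
So we may assume that the elements $h_n g_n$ are distinct.

Second, suppose that $x'' \sim y''$.
Their common class $D$ is a compact subset of $S - [b]$.
Let $K \subset S - [b]$ be a closed arc with $x''$ in its interior.
For large $n$, the arc $h_n^{-1} K$ contains both $h_n^{-1} x''$ and $g_n x$.
Its diameter tends to zero by Remark~\ref{Rem:Proper}.
So $h_n^{-1} x'' \to x'$, and in the same way $h_n^{-1} y'' \to y'$.
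By properness we may assume that the classes $h_n^{-1} D$ are distinct.
Lemma~\ref{Lem:Limits}(\ref{Itm:Leaf}) now contradicts \eqref{Eqn:NotLeaf}.
Thus $x'' \not\sim y''$, and Lemma~\ref{Lem:Criterion} applies.
\end{proof}

\section{Completing the proof}
\label{Sec:Proof}

\begin{theorem}
\label{Thm:Main}
Suppose that the three-manifold $M$ carries a finite locally veering triangulation $\calV$.
Then $\pi_1(M)$ acts on $S^2(\calV)$ as a geometrically finite convergence group.
A point of $S^2(\calV)$ is parabolic if and only if it is the image of a cusp.
\end{theorem}

\begin{proof}
Corollary~\ref{Cor:Compactum} and Proposition~\ref{Prop:Convergence} show that we have a convergence action on a compactum.
The images of the cusps are bounded parabolic by Proposition~\ref{Prop:Parabolic}.
All other points are conical by Proposition~\ref{Prop:Conical}.
So the action is geometrically finite.
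In any convergence action, a conical limit point is not parabolic~\cite[Theorem~3A]{Tukia98}.
Hence there are no further parabolic points.
\end{proof}

The application to Cannon--Thurston maps now follows just as in~\cite{MSS26}.
It shows, after the fact, that $S^2(\calV)$ is a sphere.

\begin{corollary}
With $M$ and $\calV$ as above, there is a $\pi_1(M)$--equivariant homeomorphism $S^2(\calV) \to \bdy_\infty \HH^3$.
Composing it with $\Psi$ gives a continuous equivariant surjection $S^1(\calV) \to \bdy_\infty \HH^3$.
\end{corollary}

\begin{proof}
The interior of $M$ has a complete hyperbolic metric of finite volume; see~\cite[Theorem~1.5]{HRST11} for a transverse veering cover and~\cite[Theorem~8.36]{Kapovich09} for the descent to $M$.
So the action of $G$ on $\bdy_\infty \HH^3$ is a geometrically finite convergence action~\cite{BM74}, and its parabolic stabilisers are the cusp stabilisers.
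These are finitely generated and fall into finitely many conjugacy classes.
By Yaman's theorem~\cite[Theorem~0.1]{Yaman04}, any two geometrically finite convergence actions of $G$ on perfect metrisable compacta, having these parabolic stabilisers, are topologically conjugate.
Now apply Corollary~\ref{Cor:Compactum} and Theorem~\ref{Thm:Main}.
\end{proof}

\end{document}
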